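# Sharp decay for multidimensional viscous shocks of every type under the uniform Evans condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the uniform Evans condition implies nonlinear stability of planar viscous shocks of symmetric hyperbolic–parabolic systems in every dimension $d\ge2$. The result covers all shock types and needs no hypothesis on characteristic multiplicities or on the glancing set. In particular it covers undercompressive shocks in dimensions two and three. The perturbation decays in $L^p$ like $t^{-\frac{d-1}{2}(1-1/p)}$, without the loss of $t^{1/4}$ in Nguyen's theorem. This rate is optimal for every ideal gas shock satisfying the Evans condition. The faster $L^2$ rate $t^{-d/4}$ holds after modulation of the front, and also in time average without modulation.

## 1. Introduction

### 1.1. Setting

Write points of $\mathbb R^d$ as $(x,y)\in\mathbb R\times\mathbb R^{d-1}$, with $\partial_1=\partial_x$. Let $\bar U(x)$, with $\bar U(\pm\infty)=U_\pm$, be a standing shock of

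$$\tilde U_t+\sum_j\partial_jF^j(\tilde U)=\sum_{j,k}\partial_j\big(B^{jk}(\tilde U)\partial_k\tilde U\big),\qquad \tilde U=(\tilde u^I,\tilde u^{II})\in\mathbb R^{n-n'}\times\mathbb R^{n'}.\tag{1.1}$$

We use the standard structural hypotheses of [N]. We state them in the form used by Zumbrun [Z2, Z3], whose energy estimates both [N] and this paper quote.

**(A)** The first $n-n'$ rows of $B^{jk}$ vanish, and the lower right blocks satisfy $\operatorname{Re}\operatorname{spec}\sum b_2^{jk}\omega_j\omega_k\ge c|\omega|^2$. In new variables $\tilde W=(\tilde w^I(\tilde u^I),\tilde w^{II}(\tilde U))$, the system takes the form

$$\tilde A^0\tilde W_t+\sum\tilde A^j\partial_j\tilde W=\sum\partial_j\big(\operatorname{diag}(0,\tilde b^{jk})\partial_k\tilde W\big)+(0,\tilde g),\qquad \tilde g=O(|\nabla\tilde W|^2).$$

Here $\tilde A^0$ is symmetric, positive and block diagonal, $\tilde A^j_{11}$ and $\tilde A^j(\tilde W_\pm)$ are symmetric, and $\operatorname{Re}\sum\tilde b^{jk}\omega_j\omega_k\ge c|\omega|^2$. At $U_\pm$ and for $\omega\ne0$, no eigenvector of $\sum\omega_jdF^j$ lies in the kernel of $\sum\omega_j\omega_kB^{jk}$.

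**(H0)** The coefficients are $C^{s+1}$, where $s\ge s_0+2$ and $s_0=[(d-1)/2]+2$.

**(H1)** The eigenvalues of $\tilde A^1_{11}$ are nonzero, of one sign and of constant multiplicity.

**(H2)** $\det dF^1(U_\pm)\neq0$.

**(H3)** The profiles near $\bar U$ connecting $U_\pm$ form a smooth $l$-dimensional manifold $\{\bar U^\delta\}$, with $\bar U^0=\bar U$.

We assume no relation between $l$ and the number of incoming characteristics. The shock may be Lax, overcompressive, undercompressive or of mixed type.

The linearized operator is $LU=\sum\partial_j(B^{jk}\partial_kU)-\sum\partial_j(A^jU)$, where $B^{jk}=B^{jk}(\bar U)$ and $A^jU=dF^j(\bar U)U-(dB^{j1}(\bar U)U)\bar U'$. Let $L_\xi$ be its Fourier transform in $y$, and put $\zeta=(\lambda,\xi)$.

The equation $L_\xi U=\lambda U$ is a first-order system of size $N=n+n'$; see (2.2). For $\operatorname{Re}\lambda\ge0$ and $\zeta\neq0$, let $\mathcal E_\pm(\zeta)$ be the spaces of values at $x=0$ of the solutions decaying at $\pm\infty$. Their dimensions add up to $N$ [Z2]. Let $D(\zeta)=|\det(\mathcal E_+,\mathcal E_-)|$, computed with orthonormal bases. The uniform Evans condition is:

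**(D)** On $\{\operatorname{Re}\lambda\ge0,\ \zeta\ne0\}$ we have $D(\zeta)\ne0$, and $D(\zeta)\ge c|\zeta|^l$ for small $\zeta$.

This is condition (D) of [N], in the form used in Appendix A there. It does not require $\mathcal E_\pm$ to have directional limits at $\zeta=0$.

### 1.2. Previous results

Zumbrun [Z1, Z2, Z3] proved that (D) implies stability of Lax and overcompressive shocks for $d\ge2$, with $L^p$ rate $t^{-\frac{d-1}2(1-1/p)}$. Guès, Métivier, Williams and Zumbrun [G1] gave an approach by symmetrizers. These works need two more hypotheses: constant multiplicity of the characteristics at $U_\pm$, called (H4), and a regularity condition on the glancing set, called (H5). Under them, [Z2] also treats undercompressive shocks for $d\ge4$.

Nguyen [N, Theorem 1.8], using [G2], relaxed (H4) to a condition (H4′) that allows totally nonglancing crossings, and dropped (H5). His rates are slower by $t^{1/4}$. He needs $d\ge3$ for Lax and overcompressive shocks and $d\ge5$ for undercompressive shocks. With (H5) he recovers Zumbrun's rates for Lax and overcompressive shocks. He leaves three questions open [N, §1.6 and Remark 1.9]:

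- systems violating (H4′), such as slow MHD shocks;
- undercompressive shocks in dimensions two and three;
- the sharp rate, which he conjectures to be $t^{-d/4}$ in $L^2$.

Since then, Humpherys, Lyng and Zumbrun [HLZ] have verified the Evans condition numerically for monatomic and diatomic ideal gas shocks with Mach number above $1.035$. Huang and Xu [HX] proved stability of weak Navier–Stokes–Fourier shocks in $\mathbb R^3$ with no spectral hypothesis. For data in $H^3\cap\dot H^{-1}$ they obtain the rate $t^{-1/4}$ and square integrability in time. I know of no later improvement of the general theorems above.

### 1.3. New results

Let $\phi_j=\partial_{\delta_j}\bar U^\delta|_{\delta=0}$ and $\phi\psi=\sum\psi_j\phi_j$. Let $\Pi$ be the orthogonal projection of $L^2(\mathbb R_x)$ onto the span of the $\phi_j$. Put $\langle t\rangle=1+t$.

**Theorem 1.** *Let $d\ge2$ and assume (A), (H0)–(H3) and (D). If $\varepsilon=\|U_0\|_{L^1\cap H^s}$ is small enough, the solution $\tilde U=\bar U+U$ of (1.1) with $U(0)=U_0$ is global, and the following hold.*

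*(i) For $2\le p\le\infty$,*
$$\|U(t)\|_{L^p}\le C\varepsilon\langle t\rangle^{-\frac{d-1}2(1-\frac1p)},\qquad \|U(t)\|_{H^s}\le C\varepsilon\langle t\rangle^{-\frac{d-1}4}.$$

*(ii) With $\psi(t,y)\in\mathbb R^l$ defined by $\Pi U=\phi\psi$,*
$$\|\tilde U(t,x,y)-\bar U^{\psi(t,y)}(x)\|_{L^2(\mathbb R^d)}\le C\varepsilon\langle t\rangle^{-d/4}.$$

*(iii) The unmodulated perturbation obeys the same time-integrated bounds as $\langle t\rangle^{-d/4}$:*
$$\int_0^T\|U\|_{H^s}^2dt\le C\varepsilon^2\log(2+T)\quad(d=2),\qquad \int_T^\infty\|U\|_{H^s}^2dt\le C\varepsilon^2\langle T\rangle^{1-d/2}\quad(d\ge3).$$

Thus (H4), (H4′), (H5), the loss of $t^{1/4}$ and the restrictions on dimension are all removed. To my knowledge, the rates in (ii) and (iii) are new even for Lax shocks of gas dynamics.

Call an eigenvector of $A^1_\pm=dF^1(U_\pm)$ *outgoing* if its eigenvalue has sign $\pm$, and *incoming* otherwise.

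**Theorem 2.** *Assume in addition that there are a vector $\mathbf r$ and a row vector $\mathbf m$ such that*

- *$dF^j(U_-)\mathbf r=\omega_j\mathbf r$ for all $j$, with $\omega_1>0$;*
- *$\mathbf m$ annihilates all outgoing eigenvectors, and $\mathbf m\mathbf r\ne0$.*

*Then there is $c>0$ with the following property. For every large $T$ there are $t\in[T,2T]$ and arbitrarily small nonzero $U_0\in C_c^\infty$ such that*
$$\|U(t)\|_{L^p}\ge c\,t^{-\frac{d-1}2(1-\frac1p)}\|U_0\|_{L^1\cap H^s},\qquad 2\le p\le\infty.$$
*The additional assumption holds for every Navier–Stokes–Fourier shock of a polytropic ideal gas.*

So the conjectured rate $t^{-d/4}$ holds in the senses (ii) and (iii). As an $L^1\cap H^s\to L^2$ bound for $U$, it fails for every ideal gas shock satisfying (D). As in [N], (D) is a hypothesis; we do not verify it for particular shocks.

### 1.4. Method

We compare the resolvent problem with a dissipative boundary problem on each side of the shock. This idea is due to Guès, Métivier, Williams and Zumbrun [G3]. They note that their $L^2$ estimates do not give long-time stability, which requires $L^1\to L^2$ bounds.

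Our main new step is Lemma 3.2. It obtains such bounds without loss by averaging over the temporal frequency, so glancing points never have to be located.

For undercompressive shocks we also cancel the quadratic self-interaction of the front. This is a second-order form of shock tracking, as in [Go, HZ]. The gain of a frequency factor from divergence-form sources goes back to [KK].

## 2. Standard facts and the first-order system

We quote the following facts. None uses (H4), (H5) or the type of the shock; for (F4) and (F5) this is also noted in [N, §1.6 and §2.1].

**(F1)** [Z2] The profiles converge exponentially as $x\to\pm\infty$, together with their $x$-derivatives. By the stable manifold theorem, the same holds for their first two $\delta$-derivatives.

**(F2)** [SK] At each endstate put $A(k)=\sum k_jA^j_\pm$ and $B(k)=\sum k_ik_jB^{ij}_\pm$. For $k\ne0$, the spectrum of $iA(k)+B(k)$ has positive real part. There is an inner product in which all $A^j_\pm$ are symmetric and, for each unit $\omega$, some skew-symmetric $K(\omega)$ satisfies $\operatorname{Re}(K(\omega)A(\omega)+B(\omega))>0$.

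By compactness we may take $K$ piecewise constant, with a uniform lower bound. Then the Hermitian matrix $M(k)=I-i|k|K(k/|k|)$ satisfies, for small $k$,
$$M(k)=I+O(|k|),\qquad \operatorname{Re}\big(M(k)(iA(k)+B(k))\big)\ge c|k|^2.\tag{2.1}$$

**(F3)** (Conjugation lemma [MZ].) Suppose $G(x,\zeta)$ is analytic in $\zeta$ and converges exponentially to $G_\pm(\zeta)$. For $\zeta$ near $0$, the system $W'=GW$ is conjugate on $\pm x\ge0$ to $W'=G_\pm W$. The conjugator is $I+O(e^{-c|x|})$, analytic in $\zeta$, and has bounded inverse.

**(F4)** [Z3] Give $H^1(\mathbb R)$ the norm $\|f'\|_{L^2}+(1+|\xi|)\|f\|_{L^2}$. On this space $L_\xi$ generates a $C^0$ semigroup bounded by $Ce^{Ct}$, uniformly in $\xi$. Moreover $\|(\lambda-L_\xi)^{-1}\|\le C$ when $\operatorname{Re}\lambda\ge-c$ and $|\zeta|\ge C$.

**(F5)** [Z2, Proposition 5.9; Z3] Small $H^s$ perturbations have local solutions, which continue while $\|U\|_{H^s}$ stays small. On that time interval,
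$$\|U(t)\|_{H^s}^2\le Ce^{-ct}\|U_0\|_{H^s}^2+C\int_0^te^{-c(t-t')}\|U(t')\|_{L^2}^2\,dt'.$$

**Flux variables.** Put $B=B^{11}$, and let a superscript $\xi$ denote contraction of a tangential index with $\xi$. Then
$$L_\xi U=(BU'-A_\xi U)'-C_\xi U,$$
$$A_\xi=A^1-i(B^{1\xi}+B^{\xi1}),\qquad C_\xi=iA^\xi+i(B^{\xi1})'+B^{\xi\xi}.$$

Define the phase vector $W=(Z,z)$ of $U$ by $Z=BU'-A_\xi U$ and $z=(BU)^{II}$. By (A) and (H1), the map $U\mapsto(Z^I,z)=(-(A^1U)^I,(BU)^{II})$ is invertible. So $U=E(x)W$, with $E,E'$ bounded and independent of $\zeta$. The equation $(\lambda-L_\xi)U=f$ is equivalent to
$$W'=G(x,\zeta)W-(f,0),\qquad GW=\big((\lambda+C_\xi)EW,\ Z^{II}+((A_\xi+B')EW)^{II}\big).\tag{2.2}$$

The first $n$ rows of $G_\pm(0)$ vanish. Its lower right block has no eigenvalue $i\eta$ with $\eta$ real. Indeed, such an eigenvalue would give $(i\eta B_\pm-A^1_\pm)U=0$ with $U\ne0$, contrary to (H2) if $\eta=0$ and to (F2) otherwise. The kernel of $G_\pm(0)$ consists of the phase vectors of constants, and $E_\pm$ maps it isomorphically onto $\mathbb C^n$.

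Hence, for small $\zeta$, an analytic matrix $\Phi^\infty_\pm(\zeta)$ conjugates $G_\pm$ to $\operatorname{diag}(H_\pm,P_\pm)$, with
$$H_\pm(0)=0,\qquad E_\pm\Phi_\pm^\infty(\zeta)(u,0)=u.$$
We may take $P_\pm$ block diagonal, with one stable and one unstable block. By (F3) there are $\Phi_\pm(x,\zeta)=\Phi^\infty_\pm(\zeta)+O(e^{-c|x|})$ such that $W=\Phi_\pm(u,u_P)$ turns $W'=GW+F$ into
$$u'=H_\pm u+F_H,\qquad u_P'=P_\pm u_P+F_P,\qquad (F_H,F_P)=\Phi_\pm^{-1}F,\qquad \pm x>0.\tag{2.3}$$

Fix $\alpha>0$ so small that all the exponentially decaying quantities above, including the decaying fast modes, are $O(e^{-2\alpha|x|})$.

Write $\lambda=\gamma+i\tau$ and $\rho=|(\tau,\xi)|$. Since $e^{xH}u$ solves the endstate equation, at each endstate
$$BH^2-A_\xi H=\lambda+C_\xi .\tag{2.4}$$
As $H=O(|\zeta|)$, it follows for $|\gamma|\le\rho^2$ that
$$H=H^0+O(\rho^2),\qquad H^0=-(A^1)^{-1}(i\tau+iA^\xi).\tag{2.5}$$

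## 3. The slow modes

In this section the coefficients are frozen at one endstate and we use the inner product of (F2). We work on $x>0$; the case $x<0$ follows by reflection. In Sections 3 and 4, $\|\cdot\|$ is the $L^2$ norm in $x$.

Let $P_{\rm in}$ be the orthogonal projection onto the positive eigenspace of $A^1$. Consider
$$u'=Hu+F\quad(x>0),\qquad P_{\rm in}u(0)=h\in\operatorname{ran}P_{\rm in}.\tag{3.1}$$

**Lemma 3.1.** *There are $\rho_0,\theta_0>0$ such that, for $0<\rho\le\rho_0$, $|\gamma|\le\theta_0\rho^2$ and $F\in L^2$, problem (3.1) has a unique $H^1$ solution, and*
$$|u(0)|+\rho\|u\|\lesssim|h|+\rho^{-1}\|F\|.\tag{3.2}$$
*For $F=0$, the map $\mathcal K(\zeta):h\mapsto u(0)$ satisfies $|\mathcal K(\gamma+i\tau,\xi)-\mathcal K(i\tau,\xi)|\lesssim|\gamma|\rho^{-2}$.*

*Proof.* First let $\gamma=0$ and let $u$ be an $H^1$ solution. Put $u_0=u(0)$, $\mathcal X=|u_0|+\rho\|u\|$, $\Lambda=\rho^{4/5}$ and $k=(\eta,\xi)$. Extend $u$ and $F$ by zero and take Fourier transforms in $x$:
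$$(i\eta-H)\hat u=u_0+\hat F.$$

Let $\Omega=\{|\eta|\ge\Lambda\}\cup\{|k|\le c_0\rho\}$, with $c_0$ small. On $\Omega$ we have $|(i\eta-H)^{-1}|\lesssim(\rho+|\eta|)^{-1}$. On the first set this follows from $H=O(\rho)$. On the second it follows from $A^1(i\eta-H)=i\tau+iA(k)+O(\rho^2)$ and $|\tau|\ge\rho/2$. Thus
$$\rho^2\int_\Omega|\hat u|^2\lesssim\rho|u_0|^2+\|F\|^2.\tag{3.3}$$

Fourier inversion at the jump gives $\mathrm{p.v.}\int\hat u\,d\eta=\pi u_0$. For $|\eta|\ge\Lambda$ we have $(i\eta-H)^{-1}=(i\eta)^{-1}+O(\rho\eta^{-2})$, and the first term is odd. Therefore
$$\int_{|\eta|\le\Lambda}\hat u\,d\eta=\pi u_0+O\big(\rho^{1/5}|u_0|+\Lambda^{-1/2}\|F\|\big).\tag{3.4}$$

By (2.4),
$$i\tau+iA(k)+B(k)=J(\eta)(i\eta-H),\qquad J(\eta)=A_\xi-B^{11}(i\eta+H).\tag{3.5}$$
For $|\eta|\le\Lambda$ we have $MJ=A^1+O(\Lambda)$. Using (2.1), (3.4), (3.5) and $\Lambda^{3/2}=\rho^{6/5}$, we get
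$$\begin{aligned}c\int_{|\eta|\le\Lambda}|k|^2|\hat u|^2&\le\operatorname{Re}\int_{|\eta|\le\Lambda}\langle MJ(u_0+\hat F),\hat u\rangle\\&\le\pi\langle A^1u_0,u_0\rangle+C\big(\rho^{1/5}|u_0|^2+\Lambda^{-1/2}\|F\||u_0|+\Lambda^{3/2}|u_0|\|u\|+\|F\|\|u\|\big)\\&\le\pi\langle A^1u_0,u_0\rangle+C\big(\rho^{1/5}\mathcal X^2+\rho^{-1}\|F\|\mathcal X\big).\end{aligned}$$
Now $\langle A^1u_0,u_0\rangle\le C|h|^2-c|u_0|^2$. Adding (3.3) and absorbing the small terms gives (3.2).

The matrix $H$ has no imaginary eigenvalue, by the bound on $\Omega$ and by (2.1) and (3.5) off $\Omega$. By (3.2), $P_{\rm in}$ is injective on the stable subspace of $H$. By the same estimate on $x<0$, $I-P_{\rm in}$ is injective on its unstable subspace. Counting dimensions, $P_{\rm in}$ maps the stable subspace onto $\operatorname{ran}P_{\rm in}$. This gives existence.

For $\gamma\ne0$, treat $(H(\gamma+i\tau,\xi)-H(i\tau,\xi))u=O(\gamma)u$ as a source. A Neumann series gives existence, uniqueness and (3.2). Applying (3.2) to the difference of the two solutions gives the bound on $\mathcal K$. ∎

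Let $2r\le\rho_0$ and $0<\theta\le\theta_0$. Fix $0<|\xi|\le r$, and set
$$\lambda(\tau)=i\tau-\theta\rho^2,\qquad I_R=\{|\tau|\le r:\ R/2\le\rho\le2R\}.$$

**Lemma 3.2.** *For $\tau\in I_R$ let $u(\tau,\cdot)$ solve (3.1) at $\lambda=\lambda(\tau)$, with data $h(\tau)$ and*
$$F=F_0(x)+(\tau/R)F_1(x)+F_2(\tau,x).$$
*Suppose that*
$$\|F_0\|_{L^1}+\|F_1\|_{L^1}\le m,\qquad \|F_2(\tau)\|_{L^1}\le Rm,\qquad\int_{I_R}|h|^2d\tau\le Rm^2.$$
*Then*
$$\int_{I_R}\big(|u(\tau,0)|^2+R^2\|u(\tau)\|^2\big)d\tau\lesssim Rm^2.\tag{3.6}$$
*If $\vartheta\in C^1(\mathbb R)$ is supported in $I_R$ and $|\vartheta|+R|\vartheta'|\le1$, then also*
$$\sup_t\Big\|\int\vartheta(\tau)e^{i\tau t}u(\tau)\,d\tau\Big\|\lesssim R^{1/2}m.\tag{3.7}$$

*Proof.* We write $u=u^\natural+u^\flat+u^\sharp$ and prove both bounds for each term.

*Step 1: smoothing the source.* Let $u^\natural(x)=\int_0^xe^{-R(x-x')}F(x')\,dx'$. Then $u^\natural(0)=0$ and $\|u^\natural\|\lesssim R^{-1/2}m$. Since $|I_R|\le4R$, this term satisfies (3.6) and (3.7).

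The difference $u-u^\natural$ solves (3.1) with source $(H+R)u^\natural$. By (2.5), this source has the form
$$\sum_{j=0}^2(\tau/R)^jg_j(x)+g_3(\tau,x),\qquad \|g_j\|\lesssim R^{1/2}m\ \ (j\le2),\qquad\|g_3\|\lesssim R^{3/2}m.$$

*Step 2: a damped hyperbolic problem.* For $j\le2$, solve on $t,x>0$
$$(\partial_t+A^1\partial_x+iA^\xi+R^2)Y_j=0,\qquad P_{\rm in}Y_j(t,0)=0,\qquad Y_j|_{t=0}=A^1g_j.$$
This is a diagonalizable transport system with a skew-Hermitian coupling and a damping term. Its energy identity is
$$\tfrac d{dt}\|Y_j\|^2+2R^2\|Y_j\|^2=\langle A^1Y_j(t,0),Y_j(t,0)\rangle\le-c|Y_j(t,0)|^2.$$
Hence
$$\sup_t\|Y_j\|^2+\int_0^\infty\big(|Y_j(t,0)|^2+R^2\|Y_j\|^2\big)dt\lesssim Rm^2.$$

Set
$$u^\flat=\sum_{j\le2}(\tau/R)^j\int_0^\infty e^{-i\tau t}Y_j\,dt.$$
It satisfies (3.6) by Plancherel's theorem. It satisfies (3.7) because the inverse Fourier transform of $(\tau/R)^j\vartheta$ is bounded in $L^1$ independently of $R$. Moreover $P_{\rm in}u^\flat(0)=0$ and
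$$(u^\flat)'=\big(H^0-R^2(A^1)^{-1}\big)u^\flat+\sum_{j\le2}(\tau/R)^jg_j.$$

*Step 3: the remainder.* By (2.5), $u^\sharp$ solves (3.1) with boundary data $h$ and source $O(R^2)u^\flat+g_3$. Lemma 3.1 gives
$$|u^\sharp(0)|+R\|u^\sharp\|\lesssim|h|+R\|u^\flat\|+R^{1/2}m,$$
which proves (3.6).

Let $Y(t)=\int\vartheta e^{i\tau t}u^\sharp d\tau$ and $\mathfrak r=(\partial_t+A^1\partial_x+iA^\xi)Y$. We have
$$(u^\sharp)'-H^0u^\sharp=O(R^2)u^\sharp+O(R^2)u^\flat+g_3.$$
So Plancherel's theorem and (3.6) yield
$$\|Y\|_{L^2_{t,x}}\lesssim R^{-1/2}m,\qquad\|Y(\cdot,0)\|_{L^2_t}\lesssim R^{1/2}m,\qquad\|\mathfrak r\|_{L^2_{t,x}}\lesssim R^{3/2}m.$$
Integrating $\frac d{dt}\|Y\|^2=\langle A^1Y(t,0),Y(t,0)\rangle+2\operatorname{Re}\langle\mathfrak r,Y\rangle$ from $t=-\infty$ gives $\sup_t\|Y\|^2\lesssim Rm^2$. ∎

## 4. The solution operator

### 4.1. Matching at $x=0$

The decaying solutions of $W'=GW$ on $x\ne0$ are
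$$\Phi_\pm\big(e^{xH_\pm}\mathcal K_\pm h_\pm,0\big)+W_\beta(x,\zeta),\qquad W_\beta=\Phi_\pm\big(0,e^{xP_\pm}\beta_\pm\big).$$
Here $h=(h_+,h_-)$, and $\beta=(\beta_+,\beta_-)$ ranges over the fixed coordinate space of decaying fast modes. Let $\mathcal M(\zeta)(h,\beta)\in\mathbb C^N$ be the jump of this solution at $x=0$.

Write $L_0$ for $L_\xi$ at $\xi=0$. Each $\phi_j$ decays and solves $L_0\phi_j=0$. Since $H_\pm(0)=0$, its phase vector is $W_{\beta^j}(\cdot,0)$ for some $\beta^j$. The $\beta^j$ are linearly independent. Write $\beta=\beta'+\sum\sigma_j\beta^j$, with $\beta'$ in a fixed complement.

**Lemma 4.1.** *If $r$ and $\theta$ are small, $0<\rho\le2r$ and $|\gamma|\le\theta\rho^2$, then $\mathcal M$ is invertible and*
$$|h|+|\beta'|+\rho|\sigma|\lesssim|\mathcal M(\zeta)(h,\beta)|.$$

*Proof.* The vectors $\mathcal M(\zeta)(0,\beta^j)$ are analytic in $\zeta$ and vanish at $0$. Dividing these $l$ columns by $\rho$ gives a bounded matrix $\widetilde{\mathcal M}$.

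For $\gamma=0$, our parametrizations of $\mathcal E_\pm$ are uniformly bounded above and below, because $|h_\pm|\le|\mathcal K_\pm h_\pm|\lesssim|h_\pm|$. Hence $|\det\widetilde{\mathcal M}|\asymp\rho^{-l}D\ge c$, and $\widetilde{\mathcal M}^{-1}$ is bounded. By Lemma 3.1, passing to $|\gamma|\le\theta\rho^2$ changes $\widetilde{\mathcal M}$ by $O(\theta)$. ∎

In particular, $(\lambda-L_\xi)^{-1}:L^2\to H^1$ exists in this region. Fix $r$ so small that also $|H_\pm|\le\alpha/2$ there.

By (D), system (2.2) has an exponential dichotomy on $\mathbb R$ when $\operatorname{Re}\lambda\ge0$ and $\zeta\ne0$. This is an open condition. By (F4) and compactness, we can therefore fix $\theta$ so small that the resolvent is uniformly bounded on $H^1$ in
$$\{\operatorname{Re}\lambda\ge-2\theta r^2,\ |\zeta|\ge r\}.\tag{4.1}$$

From now on a hat denotes the Fourier transform in $y$. Let $\Gamma_\xi=\{\lambda(\tau):|\tau|\le r\}$, and define
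$$\widehat{S_1(t)f}=\frac{\mathbf 1_{|\xi|\le r}}{2\pi i}\int_{\Gamma_\xi}e^{\lambda t}(\lambda-L_\xi)^{-1}\hat f\,d\lambda,\qquad S_2(t)=e^{tL}-S_1(t).$$

**Lemma 4.2.** *$\|S_2(t)\|_{H^1\to H^1}\lesssim e^{-ct}$, and $S_2$ commutes with $\nabla_y$.*

*Proof.* This is the usual Gearhart–Prüss argument. For $t\le1$, deform $\Gamma_\xi$ to the right into the region (4.1); this shows that $S_1$ is bounded.

Let $t\ge1$, $f\in D(L_\xi)$ and $\mathcal R(\lambda)=(\lambda-L_\xi)^{-1}$. For $0<|\xi|\le r$, Laplace inversion and Cauchy's theorem express $S_2$ as the integral of $e^{\lambda t}\mathcal Rf/2\pi i$ over the two vertical half-lines starting at the ends of $\Gamma_\xi$. For $|\xi|>r$, use the whole line $\operatorname{Re}\lambda=-\theta r^2$.

Pair with $g\in H^1$ and integrate by parts in $\lambda$. The result is at most
$$Ce^{-\theta r^2t}\Big(\|f\|_{H^1}\|g\|_{H^1}+\int\|\mathcal Rf\|_{H^1}\|\mathcal R^*g\|_{H^1}d\tau\Big).$$
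By the resolvent identity and the bound on (4.1), both factors in the integral are controlled by their values on a fixed vertical line far to the right. On that line, Plancherel's theorem bounds their $L^2_\tau$ norms by $C\|f\|_{H^1}$ and $C\|g\|_{H^1}$. ∎

### 4.2. Low frequencies

We consider sources of the form
$$\mathcal F=f+\sum_{j=1}^d\partial_jq^j+L_0w.\tag{4.2}$$
For fixed $\xi$ put
$$\mathfrak a(\xi)=\|(\hat f,e^{-\alpha|x|}\hat q^1)\|_{L^1_x},\qquad \mathfrak b(\xi)=\|(\hat q,\hat w,\hat w')\|_{L^1_x},\qquad\mathfrak e(\xi)=\|\hat f\|+\|(\hat q,\hat w)\|_{H^1_x},$$
and $m_R=\mathfrak a+R\mathfrak b$. Sums over $R$ run over dyadic numbers in $[|\xi|/2,4r]$.

**Proposition 4.3.** *For $0<|\xi|\le r$ we have $\widehat{S_1(t)\mathcal F}=\phi\,\sigma^*(t,\xi)+V(t,x,\xi)$, where*
$$\|(V,V')\|\lesssim\sum_RR^{1/2}e^{-cR^2t}m_R+e^{-ct}\mathfrak e(\xi),\tag{4.3}$$
$$\|e^{-\alpha|x|}(V,V')\|\lesssim\sum_RRe^{-cR^2t}m_R+e^{-ct}\mathfrak e(\xi).\tag{4.4}$$
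*Moreover $|\sigma^*|\le\sum_Rm_R\,\varsigma_R(t,\xi)$, for functions $\varsigma_R$ depending on the source and satisfying, uniformly,*
$$0\le\varsigma_R\lesssim e^{-cR^2t},\qquad\|\varsigma_R(\cdot,\xi)\|_{L^2(T,\infty)}\lesssim R^{-1/2}e^{-cR^2T}.\tag{4.5}$$

*Proof.* We drop the hats.

*Step 1: the source.* Let $U=(\lambda-L_\xi)^{-1}\mathcal F$. Then
$$(\lambda-L_\xi)(U+w)=f_*+(q^1)',\qquad f_*=f+i\sum_{j\ge2}\xi_jq^j+(\lambda+L_0-L_\xi)w.$$
Note that $L_0-L_\xi$ is a first-order operator with coefficients $O(|\xi|)$. Let $W$ be the phase vector of $U+w$, plus $(q^1,0)$. By (2.2),
$$W'=GW+F,\qquad F=-(f_*,0)-G(q^1,0),\qquad U=EW-E(q^1,0)-w.$$

On $I_R$, the slow component $F_H$ has the form required by Lemma 3.2, with $m\lesssim m_R$. For the term $f_*$ this follows from $\Phi_\pm^{-1}(x,\zeta)=\Phi_\pm^{-1}(x,0)+O(R)$ and $\lambda=i\tau+O(R^2)$. For the term $q^1$, expand the slow rows of $\Phi_\pm^{-1}G$ in $\zeta$. Their value at $\zeta=0$ is $O(e^{-\alpha|x|})$, because $H_\pm(0)=0$. The next term is linear in $(\tau,\xi)$ with bounded coefficients, and the remainder is $O(R^2)$.

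For the fast component we simply have $\|e^{-\alpha|x|}F_P\|_{L^1}\lesssim m_R$.

*Step 2: the resolvent.* On each half-line, let $u^0$ solve the slow equation with $h=0$. Let $u_P^0$ be the convolution of $F_P$, extended by zero, with the exponentially decaying Green function of $\partial_x-P_\pm$. Then $|u_P^0(0)|\lesssim m_R$. Also $u_P^0$ is analytic in $\lambda$ near $0$, with $H^1$ norm $O(\mathfrak e(\xi))$ on each half-line.

By (3.6), the jump $\mathfrak j(\tau)$ of $\Phi_\pm(u^0,u_P^0)$ at $x=0$ satisfies $\int_{I_R}|\mathfrak j|^2\lesssim Rm_R^2$. We obtain $W$ by adding the homogeneous solution with jump $-\mathfrak j$. By Lemma 4.1, its parameters satisfy
$$\int_{I_R}\big(|h|^2+|\beta'|^2+R^2|\sigma|^2\big)d\tau\lesssim Rm_R^2.\tag{4.6}$$
So Lemma 3.2 applies to the full slow component $u$ of $W$.

Using (2.3) to express $u'$, we can write on $x\ne0$
$$(U,U')=(\phi,\phi')\sigma+\mathcal J(x,\zeta)u+\mathcal U^{\rm loc}+\mathcal U^{\rm an}.$$
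The terms have the following properties.

- The matrix $\mathcal J$ is bounded, and $\mathcal J(x,\zeta)=\mathcal J(x,0)+O(\rho)$.
- The term $\mathcal U^{\rm loc}$ comes from $W_{\beta'}$ and from $\sum\sigma_j\big(W_{\beta^j}(\cdot,\zeta)-W_{\beta^j}(\cdot,0)\big)$. Thus $\|\mathcal U^{\rm loc}\|\lesssim|\beta'|+\rho|\sigma|$.
- The term $\mathcal U^{\rm an}$ collects $E\Phi_\pm(0,u_P^0)-E(q^1,0)-w$, its derivative, and the contribution $E\Phi_\pm(F_H,0)$ to $U'$. It is analytic in $\lambda$ near $0$, with norm $O(\mathfrak e(\xi))$.

*Step 3: integration in $\lambda$.* Let $\sigma^*=\frac1{2\pi i}\int_{\Gamma_\xi}e^{\lambda t}\sigma\,d\lambda$, and let $V$ be the corresponding integral of $U-\phi\sigma$.

For $\mathcal U^{\rm an}$, deform $\Gamma_\xi$ to its vertical chord. This gives $O(e^{-ct}\mathfrak e(\xi))$.

For the other terms, insert a dyadic partition $1=\sum\chi(\rho/R)$ with $\chi\in C_c^\infty(1/2,2)$. The factor $\vartheta=\chi(\rho/R)e^{-\theta\rho^2t}\lambda'(\tau)$ satisfies $|\vartheta|+R|\vartheta'|\lesssim e^{-cR^2t}$.

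By Cauchy–Schwarz, (3.6) and (4.6), the terms $\mathcal U^{\rm loc}$ and $(\mathcal J(x,\zeta)-\mathcal J(x,0))u$ contribute $O(Re^{-cR^2t}m_R)$ in $L^2$. The term $\mathcal J(x,0)u$ contributes $O(R^{1/2}e^{-cR^2t}m_R)$. This follows from (3.7) when $R\le r/2$, and from (3.6) for the finitely many $R>r/2$. This proves (4.3).

Gronwall's inequality gives $|u(x)|\le e^{\alpha|x|/2}(|u(0)|+\|F_H\|_{L^1})$ on each half-line. By (3.6), $\int_{I_R}\|e^{-\alpha|x|}u\|\,d\tau\lesssim Rm_R$. This proves (4.4).

Finally, let $m_R\varsigma_R$ be the modulus of the $R$-th piece of $\sigma^*$. By (4.6), $\|\sigma\|_{L^2(I_R)}\lesssim R^{-1/2}m_R$, which gives the first bound in (4.5). For the second, write $e^{-\theta\rho^2t}=\int_t^\infty\theta\rho^2e^{-\theta\rho^2t'}dt'$. For $t\ge T$,
$$m_R\varsigma_R(t)\le\int_T^\infty\Big|\int_{I_R}e^{i\tau t}\,\theta\rho^2e^{-\theta\rho^2t'}\chi(\rho/R)\,\sigma\,\lambda'\,d\tau\Big|\,dt'.$$
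Minkowski's inequality and Plancherel's theorem complete the proof. ∎

## 5. Linear decay

Let $\kappa=(d-1)/4\ge1/4$ and $v=(I-\Pi)U$. We use four seminorms $N_i$ with target exponents $\nu_i$:

| $i$ | $N_i(U)$ | $\nu_i$ |
|---|---|---|
| 0 | $\Vert U\Vert_{L^2}$ | $\kappa$ |
| 1 | $\Vert v\Vert_{L^2}$ | $\kappa+1/4=d/4$ |
| 2 | $\Vert e^{-\alpha\vert x\vert}(v,\partial_xv,\nabla_yU)\Vert_{L^2}$ | $\kappa+3/8$ |
| 3 | $\int\Vert\hat U(\cdot,\xi)\Vert_{H^1_x}\,d\xi$ | $2\kappa$ |

Here $H^1_x$ has its usual norm. Note that $\nu_i<3\kappa$ for all $i$, and that $N_3$ controls the $L^\infty$ and $L^2_xL^\infty_y$ norms. Each $N_i(U)$ is bounded by $C\|(1-\Delta_y)^{(s_0-1)/2}U\|_{H^1}$.

For a function of time, define
$$[g]=\sup_{T\ge0}\frac{\|g\|_{L^2(0,T)}}{\log^{1/2}(2+T)}\quad(d=2),\qquad [g]=\sup_{T\ge0}\langle T\rangle^{\frac{d-2}4}\|g\|_{L^2(T,\infty)}\quad(d\ge3).$$
Then $[\langle t\rangle^{-d/4}]<\infty$. For a source (4.2) and $p=1,2$, put
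$$\mathfrak a_p=\|(f,e^{-\alpha|x|}q^1)\|_{L^1_xL^p_y},\qquad\mathfrak b_p=\|(q,w,\partial_xw)\|_{L^1_xL^p_y},$$
$$\mathfrak e=\|\mathcal F\|_{H^{s_0}}+\|(f,q,w,\partial_xq,\partial_xw)\|_{L^2}.$$

**Proposition 5.1.** *For $i=0,\dots,3$,*
$$N_i(e^{tL}\mathcal F)\lesssim\langle t\rangle^{-\nu_i}\mathfrak a_1+\langle t\rangle^{-\nu_i-1/2}\min\{\mathfrak b_1,\langle t\rangle^\kappa\mathfrak b_2\}+e^{-ct}\mathfrak e.\tag{5.1}$$
*When $\mathcal F=f$, we also have*
$$N_1(e^{tL}f)\lesssim\langle t\rangle^{-1/4}\big(\|f\|_{L^1_xL^2_y}+\|f\|_{H^{s_0}}\big).\tag{5.2}$$
*Finally, there is a function $\mathfrak g\ge0$, depending on the source but with $[\mathfrak g]\le C$, such that*
$$\|e^{tL}\mathcal F\|_{L^2}\le\mathfrak g(t)\,\mathfrak a_1+C\langle t\rangle^{-\kappa-1/2}(\mathfrak b_1+\mathfrak e).\tag{5.3}$$

*Proof.* By Lemma 4.2, $S_2$ contributes $O(e^{-ct}\mathfrak e)$. So do the last terms of (4.3) and (4.4).

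Let $\Sigma_\mu(t,\xi)=\sum_RR^\mu e^{-cR^2t}$. The $R$-th term is supported in $|\xi|\le2R$, so the triangle inequality gives
$$\|\Sigma_\mu(t)\|_{L^p_\xi}\lesssim\langle t\rangle^{-\frac\mu2-\frac{d-1}{2p}}\qquad\text{if }\mu+\tfrac{d-1}p>0.\tag{5.4}$$

By Proposition 4.3, the remaining contribution at frequency $\xi$ is at most $C(\Sigma_\mu\mathfrak a+\Sigma_{\mu+1}\mathfrak b)$. Here $\mu=0$ for $N_0$ and $N_3$, $\mu=1/2$ for $N_1$, and $\mu=1$ for $N_2$. We have used that $I-\Pi$ annihilates $\phi\sigma^*$ and is bounded in the weighted $H^1_x$ norm, and that $|\xi|\le2R$.

We have $\|\mathfrak a\|_{L^\infty_\xi}\lesssim\mathfrak a_1$ and, by Minkowski's inequality, $\|\mathfrak a\|_{L^2_\xi}\lesssim\mathfrak a_2$. The same holds for $\mathfrak b$. Hölder's inequality and (5.4) now give (5.1) and (5.2). For $N_2$ there is a factor $\langle t\rangle^{-1/8}$ to spare.

The same argument gives (5.3) with
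$$\mathfrak g(t)=C\Big\|\sum_R\varsigma_R(t,\cdot)\Big\|_{L^2_\xi}+C\langle t\rangle^{-d/4}.$$
For $d\ge3$, (4.5) bounds the $L^2(T,\infty)$ norm of the first term by $C\|\Sigma_{-1/2}(T)\|_{L^2_\xi}\lesssim\langle T\rangle^{-(d-2)/4}$.

For $d=2$ and $T\ge1$, use $\|\varsigma_R\|_{L^2(0,T)}\lesssim\min(T^{1/2},R^{-1/2})$. The terms with $R\le1/T$ contribute at most $C\sum(TR)^{1/2}\lesssim1$ in $L^2_\xi$. The other terms sum to $O((|\xi|+1/T)^{-1/2})$, whose norm in $L^2(|\xi|\le r)$ is $O(\log^{1/2}(2+T))$. ∎

## 6. Proof of Theorem 1

### 6.1. Removing the self-interaction of the front

The perturbation solves $U_t-LU=\mathcal F=\sum\partial_jQ^j$, where
$$\begin{aligned}Q^j={}&-\big(F^j(\bar U+U)-F^j(\bar U)-dF^j(\bar U)U\big)+\sum_k\big(B^{jk}(\bar U+U)-B^{jk}(\bar U)\big)\partial_kU\\&+\big(B^{j1}(\bar U+U)-B^{j1}(\bar U)-dB^{j1}(\bar U)U\big)\bar U'.\end{aligned}$$
Let $\mathcal Q(U)$ be the part of $Q^1$ that is quadratic in $(U,\partial_xU)$. Then
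$$Q^1=\mathcal Q(U)+O\big(|U||\nabla_yU|+|U|^2(|U|+|\partial_xU|)\big).$$

For $\psi\in\mathbb R^l$, put $w(\psi)=\frac12\partial_\delta^2\bar U^\delta|_{\delta=0}(\psi,\psi)$. Differentiating the profile equation twice in the direction $\psi$ gives
$$L_0w(\psi)+\partial_x\mathcal Q(\phi\psi)=0.$$
This identity involves only $x$-derivatives, so it remains true for $\psi=\psi(t,y)$.

Write $U=\phi\psi+v$, with $\phi\psi=\Pi U$. Then $\mathcal F$ has the form (4.2), with
$$f=0,\qquad q^1=Q^1-\mathcal Q(\phi\psi),\qquad q^j=Q^j\ \ (j\ge2),\qquad w=-w(\psi).$$
Every quadratic term of $q^1$ now contains a factor $v$, $\partial_xv$ or $\nabla_yU$.

Let $X(t)=\|U(t)\|_{H^s}$ be small. We have $\|\psi\|_{L^p}\lesssim\|U\|_{L^p}$ for $p=2,\infty$. Hölder's inequality and the Moser product estimate, with $s\ge s_0+2$, give
$$\mathfrak a_1\lesssim XN_2(U)+X^2N_3(U),\qquad\mathfrak b_1\lesssim X^2,\qquad\mathfrak b_2+\mathfrak e\lesssim XN_3(U).\tag{6.1}$$
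In particular, all four quantities are $O(X^2)$.

### 6.2. The bootstrap

Define the continuous function
$$\Theta(T)=\sup_{t\le T}\Big(\langle t\rangle^\kappa X(t)+\sum_i\langle t\rangle^{\nu_i}N_i(U(t))\Big)+[X\mathbf 1_{[0,T]}].$$
We show that $\Theta\lesssim\varepsilon+\Theta^2$ as long as $\Theta$ is small. All functions of time below are restricted to $[0,T]$.

The integral of $X^{5/2}$ over $\{2^k\le\langle t\rangle\le2^{k+1}\}$ is $O(\Theta^{5/2}(k+1)2^{-k\kappa/2})$. Hence
$$\|X\|_{L^{5/2}_t}\lesssim\Theta.\tag{6.2}$$
Also $\langle t\rangle^{-\nu_2}\in L^{5/3}$, since $\nu_2\ge5/8$. By (6.1) and Hölder's inequality,
$$\mathfrak a_1\lesssim\Theta\langle t\rangle^{-\nu_2}X,\qquad\int\mathfrak a_1\,dt\lesssim\Theta^2,\qquad\mathfrak b_1\lesssim\Theta^2\langle t\rangle^{-2\kappa},\qquad\mathfrak b_2+\mathfrak e\lesssim\Theta^2\langle t\rangle^{-3\kappa}.\tag{6.3}$$

We use Duhamel's formula
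$$U(t)=e^{tL}U_0+\int_0^te^{(t-t')L}\mathcal F(t')\,dt'.$$
By Proposition 5.1, the first term satisfies all the required bounds with constant $C\varepsilon$.

**Pointwise bounds.** Apply (5.1) to the integral. The $\mathfrak e$-term contributes $O(\Theta^2\langle t\rangle^{-3\kappa})$.

On $0\le t'\le t/2$, the other terms contribute at most
$$C\langle t\rangle^{-\nu_i}\int\mathfrak a_1+C\Theta^2\langle t\rangle^{-\nu_i-1/2}\int_0^{t/2}\langle t'\rangle^{-2\kappa}dt'\lesssim\Theta^2\langle t\rangle^{-\nu_i}.$$

On $t/2\le t'\le t$, we use $\mathfrak b_2$. This term is at most
$$C\Theta^2\langle t\rangle^{-3\kappa}\int_0^{t/2}\langle t'\rangle^{\kappa-\nu_i-1/2}dt'.$$
This is $O(\Theta^2\langle t\rangle^{1/2-2\kappa-\nu_i})$ if $\nu_i<\kappa+1/2$, and $O(\Theta^2\langle t\rangle^{-3\kappa}\log(2+t))$ otherwise. Both are $O(\Theta^2\langle t\rangle^{-\nu_i})$.

It remains to treat $\mathfrak a_1$ on $[t/2,t]$. If $\nu_i\le\nu_2$, use $\langle t-t'\rangle^{-\nu_i}\le\langle t\rangle^{\nu_2-\nu_i}\langle t-t'\rangle^{-\nu_2}$. By (6.2) and (6.3), the contribution is at most
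$$C\Theta\langle t\rangle^{-\nu_i}\int_{t/2}^t\langle t-t'\rangle^{-\nu_2}X(t')\,dt'\lesssim\Theta^2\langle t\rangle^{-\nu_i}.$$
If $\nu_i>\nu_2$, then $i=3$ and $d\ge3$, so $\nu_3\ge1$. Since $\mathfrak a_1\lesssim\Theta^2\langle t\rangle^{-\nu_3-3/8}$, the contribution is $O(\Theta^2\langle t\rangle^{-\nu_3-3/8}\log(2+t))$.

Thus the Duhamel integral is $O(\Theta^2\langle t\rangle^{-\nu_i})$ in each $N_i$.

**Averaged bound, $d\ge3$.** By (5.3), (6.1) and Minkowski's inequality, the norm of the Duhamel integral in $L^2(T',T;L^2)$ is at most
$$C\int_0^T\langle(T'-t')_+\rangle^{-\frac{d-2}4}X(t')^2\,dt'\lesssim\Theta^2\langle T'\rangle^{-\frac{d-2}4}.$$
For the last step, split the integral at $t'=T'/2$.

**Averaged bound, $d=2$.** By Minkowski's inequality, the first term of (5.3) contributes at most $C\log^{1/2}(2+T')\int\mathfrak a_1$ in $L^2(0,T')$. By Young's inequality, the second contributes at most
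$$C\|\langle t\rangle^{-3/4}\|_{L^{10/7}}\|X^2\|_{L^{5/4}}\lesssim\Theta^2.$$

**Conclusion.** By (F5), the pointwise and averaged bounds on $\|U\|_{L^2}$ pass to $X$. Hence $\Theta\le C(\varepsilon+\Theta^2)$. By continuity and (F5), the solution is global and $\Theta\le2C\varepsilon$.

This gives (iii), and it gives (i) by interpolation between $N_0$ and $N_3$. For (ii), note that $\tilde U-\bar U^\psi=v+O(|\psi|^2e^{-\alpha|x|})$. The last term has $L^2$ norm $O(\varepsilon^2\langle t\rangle^{-3\kappa})$, and $3\kappa>d/4$. ∎

## 7. Proof of Theorem 2

We send a nondispersive wave packet toward the shock, timed to arrive at $t\approx T$. An approximate conservation law then shows that a fixed fraction of its mass must pass through the shock layer.

Normalize $\mathbf m\mathbf r=1$, and put $\omega'=(\omega_2,\dots,\omega_d)$. Let $\ell_1=K\sqrt T$ and $\ell_2=K^2\sqrt T$, where $K\ge1$ is chosen below. Until then, constants are independent of $K$ and $T$.

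**The packet.** Take $\chi\in C_c^\infty((-3,-2)\times\{|y|<1\})$ with $\int\chi=1/\omega_1$. For $0\le t\le T$ set
$$U^{\rm app}=\frac{\mathbf r}{\ell_1\ell_2^{d-1}}\,\chi\Big(\frac{x/\omega_1+T-t}{\ell_1},\frac{y+(T-t)\omega'}{\ell_2}\Big).$$
Let $f=U^{\rm app}(0)$ and $U=e^{tL}f$. Then $\|f\|_{L^1\cap H^s}\le C$. By (5.2),
$$\|(I-\Pi)U(t)\|_{L^2}\lesssim T^{-1/4}\ell_2^{-(d-1)/2}\qquad(t\ge T).\tag{7.1}$$

The packet solves the inviscid linearized equation at $U_-$ and is supported in $x\le-2\omega_1\ell_1$. So $(\partial_t-L)U^{\rm app}$ is $O(\ell_1^{-2}\ell_2^{-(d-1)/2})$ in $L^1_xL^2_y\cap H^{s_0}$. By (5.2) and Duhamel's formula,
$$\|(I-\Pi)(U-U^{\rm app})(T)\|_{L^2}\lesssim T^{3/4}\ell_1^{-2}\ell_2^{-(d-1)/2}.\tag{7.2}$$

**The test function.** Let $a_k^\pm$ be the incoming eigenvalues of $A^1_\pm$, with eigenprojections $P_k^\pm$. By hypothesis, $\sum_k\mathbf mP_k^\pm=\mathbf m$. Choose three smooth cutoffs:

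- $\chi_1\in C_c^\infty(-4,-1)$, equal to $1$ on $[-3,-2]$;
- $\chi_2\in C_c^\infty(|y|<2)$, equal to $1$ on $|y|\le1$;
- $\chi_3(x)$, equal to $0$ for $x\le-1$ and to $1$ for $x\ge1$.

Put
$$\Psi_\pm=\sum_k\mathbf mP_k^\pm\,\chi_1\Big(\frac{x/a_k^\pm+T-t}{\ell_1}\Big),\qquad\Psi=\chi_2(y/\ell_2)\big(\chi_3\Psi_++(1-\chi_3)\Psi_-\big).$$
For $T\le t\le T+5\ell_1$, the function $\Psi$ is supported in the box $\mathcal B=\{|x|\le C\ell_1,\ |y|\le2\ell_2\}$. It vanishes at $t=T+5\ell_1$.

At $t=T$ we have $\int\Psi U^{\rm app}=1$ and $\|\Psi\|_{L^2}\lesssim(\ell_1\ell_2^{d-1})^{1/2}$. At that time $\Psi$ is supported in $|x|\ge c\ell_1$, so its pairing with $\Pi(U-U^{\rm app})$ is exponentially small. By (7.2), as $T\to\infty$ with $K$ fixed,
$$\int\Psi(T)U(T)=1+O(K^{-3/2})+o(1).\tag{7.3}$$

We have $\partial_t\Psi_\pm+\partial_x\Psi_\pm A^1_\pm=0$. On $|x|\le1$ we have $\Psi_+-\Psi_-=O(\ell_1^{-1})$. Also $\ell_1^{-2}\le\ell_2^{-1}$. Therefore
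$$\Big|\Psi_t+\sum_j\partial_j\Psi A^j+\sum_{j,k}\partial_k(\partial_j\Psi B^{jk})\Big|\lesssim\big(\ell_1^{-1}e^{-\alpha|x|}+\ell_2^{-1}\big)\mathbf 1_{\mathcal B}.\tag{7.4}$$

Define
$$\mathcal I=\sup_{T\le t\le T+5\ell_1}\int_{|y|\le2\ell_2}\int_{\mathbb R}e^{-\alpha|x|}|U|\,dx\,dy.$$
Splitting $U=\Pi U+(I-\Pi)U$ and using (7.1) gives $\int_{\mathcal B}|U|\lesssim\mathcal I+K^{1/2}$. Integrate $\frac d{dt}\int\Psi U$ over $[T,T+5\ell_1]$. By (7.3) and (7.4),
$$1\le C\mathcal I+CK^{-1/2}+o(1).$$

Fix $K$ large. Then $\mathcal I\ge c$ for all large $T$. By Hölder's inequality, at some $t\in[T,2T]$,
$$\|e^{tL}f\|_{L^p}\ge c\,\ell_2^{-(d-1)(1-1/p)}\qquad\text{for all }2\le p\le\infty.$$
By Section 6, the nonlinear solution with data $\epsilon f$ equals $\epsilon e^{tL}f+O(\epsilon^2)$ in $L^2\cap L^\infty$. Taking $\epsilon$ small proves the lower bound.

**The ideal gas.** Let $\gamma_0>1$ be the adiabatic exponent, $\varrho$ the density, $\mathsf p$ the pressure and $\mathsf e$ the specific internal energy. Let $c_\pm$ be the sound speeds. Choose a frame with zero tangential velocity and normal velocities $u_->u_+>0$. Then $u_->c_-$ and $u_+<c_+$.

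Let $\mathbf r=(1,u_-,0,\dots,0,u_-^2/2)$ be the upstream entropy mode. It is a common eigenvector of the $dF^j(U_-)$, with $\omega_1=u_-$.

Let $\mathbf m=d\mathsf p-\varrho_+c_+\,du_1$, evaluated at $U_+$. This is the left eigenvector for $u_+-c_+$, the only incoming speed downstream. There are no outgoing modes upstream. So $\mathbf m$ annihilates all outgoing eigenvectors.

With $\Delta=u_--u_+$, a direct computation gives
$$\mathbf m\mathbf r=\Delta\Big(\frac{\gamma_0-1}2\Delta-c_+\Big).$$
The Rankine–Hugoniot relations give
$$\Delta^2=(\mathsf p_+-\mathsf p_-)(\varrho_-^{-1}-\varrho_+^{-1})<(\mathsf p_++\mathsf p_-)(\varrho_-^{-1}-\varrho_+^{-1})=2(\mathsf e_+-\mathsf e_-)<\frac{2c_+^2}{\gamma_0(\gamma_0-1)}.$$
Hence $\frac{\gamma_0-1}2\Delta<c_+$, and $\mathbf m\mathbf r\ne0$. ∎
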